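\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Strings of composite values of polynomials]{A short proof that polynomials have long strings of composite values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\Z\to\Z$ be an irreducible polynomial with positive leading coefficient. We give a short proof that, for large $X$, the interval $(X/2,X]$ contains $\gg_f(\log X)(\log\log X)$ consecutive integers at which $f$ is composite. This contains the main theorem of Ford and Gabdullin, in which $\log\log X$ has exponent about $1/834$, and matches a recent bound of Radomskii. The proof uses neither hypergraph covering nor estimates for divisor sums. Its main step is a computation with independent Bernoulli variables.
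\end{abstract}

\maketitle

\section{Introduction}

Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT} discovered that very general sieves of dimension one leave long gaps. A \emph{sieving system} assigns to each prime $p$ a set $I_p$ of residue classes modulo $p$, and the \emph{sieved set} $S_x$ consists of the integers that avoid $I_p$ for every $p\le x$. We write $\nu_p=|I_p|$ and consider systems with the following properties:
\begin{itemize}
\item[(a)] the numbers $\nu_p$ are bounded;
\item[(b)] the density of $S_x$ satisfies
\[
\sigma(x):=\prod_{p\le x}\Big(1-\frac{\nu_p}{p}\Big)\asymp\frac1{\log x}\qquad(x\ge2).
\]
\end{itemize}

The basic example comes from a polynomial $f:\Z\to\Z$ of degree $d\ge1$ that is irreducible over $\mathbb Q$ and has positive leading coefficient. Here $I_p$ is the set of roots of $f$ modulo $p$, apart from finitely many primes, and gaps in the sieved set give strings of composite values of $f$. It is shown in \cite{FKMPT} that $(X/2,X]$ contains such a string of length $(\log X)(\log\log X)^{\delta}$, for some $\delta>0$ depending on $d$. Ford and Gabdullin \cite[Theorem 1]{FG} made the exponent independent of $f$: any $\delta<C(1)$ is admissible, where $1/C(1)=834.109\ldots$. Both proofs combine correlation estimates with a hypergraph covering lemma. Radomskii \cite{R1} then reached the exponent $1$ by adapting the method of short translates, introduced for gaps between primes in \cite{OAI}.

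Our purpose is to give a simpler proof of Radomskii's bound, and hence of the theorem of Ford and Gabdullin.

\begin{theorem}\label{thm:main}
For each such polynomial $f$ there is a constant $c_f>0$ with the following property. Whenever $X$ is large, one can find integers $n,n+m\in(X/2,X]$ such that $m\ge c_f(\log X)(\log\log X)$ and each of $f(n),\dots,f(n+m)$ is composite.
\end{theorem}

The overall plan is that of \cite{OAI}, as presented in \cite{R1,R2}. One first sieves by the small primes. One then takes a product of weights, one for each surviving position, truncates it by Rankin's trick, and averages its square along a short arithmetic progression. Our contribution consists of three changes, which remove most of the work from this plan.
\begin{enumerate}
\item The weight of one position is just an average of indicator functions; see \eqref{psi}. In \cite{R1} it is a divisor sum with coefficients proportional to $1/\log r$, whose analysis uses a uniform mean value theorem for multiplicative functions and a series of coefficient estimates.
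\item We work in a model where the positions are exactly independent, and recover the true distribution by conditioning on one event (Lemma \ref{lem:model}). No coprimality conditions arise, and there are no off-diagonal sums coming from primes shared by two positions.
\item The product vanishes as soon as one position is left uncovered, so the contribution of that position is bounded by the truncation error in one line, namely \eqref{Gi}. The passage to the short progression also uses only $L^2$ norms, and needs no bounds for coefficients.
\end{enumerate}

The argument applies to any sieving system that satisfies one more condition, a weak form of Hypothesis (f) of \cite{FG}:
\begin{itemize}
\item[(c)] for integers $v\ge1$, the number $N(v)$ of primes $p$ with $v\bmod p\in I_p-I_p$ is $O(v)$.
\end{itemize}

\begin{theorem}\label{thm:general}
Suppose that a sieving system satisfies {\rm(a)--(c)}. There is a constant $c>0$ such that, for large $x$, every interval $(Y,Y+e^{6x}]$ contains $\lfloor cx\log x\rfloor$ consecutive integers lying outside $S_{\exp(x^{3/4})}$.
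\end{theorem}

As in \cite{R1}, we sieve by primes much larger than $x$. This costs nothing in the application to polynomials, but it means that we do not reprove the statements in \cite{FKMPT} and \cite[Theorem 2]{FG} about gaps in $S_x$ itself.

Section \ref{sec:poly} derives Theorem \ref{thm:main} from Theorem \ref{thm:general}, quoting the Prime Ideal Theorem for (b). Sections \ref{sec:setup}--\ref{sec:norms} prove Theorem \ref{thm:general}. The only estimates for primes used there, besides (a)--(c), are the elementary bounds $\prod_{p\le x}p\le4^x$ and $\sum_{p\le x}(\log p)/p\ll\log x$.

\section{Checking the hypotheses of Theorem \ref{thm:general} for polynomials}\label{sec:poly}

Since $f$ is integer valued, $g=d!\,f$ has integer coefficients. Let $p_0$ be the larger of $d$ and the leading coefficient of $g$. Take $I_p=\emptyset$ for $p\le p_0$, and let $I_p$ be the set of roots of $g$ modulo $p$ for $p>p_0$. Then $\nu_p\le\min(d,p-1)$, which gives (a), and $p\mid f(n)$ whenever $n\bmod p\in I_p$. As $g$ is irreducible, Landau's Prime Ideal Theorem (\cite{Landau}; see \cite[pp.~35--36]{CM}) gives $\sum_{p\le x}\nu_p/p=\log\log x+O_f(1)$, and (b) follows.

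For (c) we use a resultant, as do \cite{FG} and \cite{R1}. If $v\ge1$, then $g(t)$ and $g(t+v)$ are distinct irreducible polynomials with the same leading coefficient, so they are coprime in $\mathbb Q[t]$. Their resultant is therefore a nonzero integer, and it is the value at $v$ of a fixed polynomial. If $v\bmod p\in I_p-I_p$, the two polynomials have a common root modulo $p$, so $p$ divides the resultant. Hence $N(v)\ll_f\log(2v)$.

Now apply Theorem \ref{thm:general} with $Y=X/2$ and $x=\frac16\log(X/2)$. We obtain $\gg_f(\log X)(\log\log X)$ consecutive integers $n\in(X/2,X]$ for which $f(n)$ has a prime factor $p\le\exp(x^{3/4})=X^{o(1)}$. Since $f(n)\gg_fX$, these values are composite. Thus Theorem \ref{thm:general} implies Theorem \ref{thm:main}.

\section{Notation and the random model}\label{sec:setup}

Let $c\in(0,1)$ be a small constant, to be fixed at the end of Section \ref{sec:norms}, and let $x$ be large. Implied constants may depend on the sieving system, but not on $c$ or $Y$. Put
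\[
y=\lfloor cx\log x\rfloor,\qquad Q=\prod_{p\le x}p,\qquad D=e^x,\qquad T=\lceil2D^4\rceil,
\]
\[
J=\lfloor\log x\rfloor,\qquad z_j=x^{3\cdot2^j}\quad(0\le j\le J),\qquad \alpha=x^{-3/4}.
\]
Since $2^J\le x^{\log2}$ and $\log2<3/4$, we have
\begin{equation}\label{zJ}
\alpha\log z_J\le1.
\end{equation}

\subsection{The small primes}
As $b$ runs over the integers in $(Y,Y+Q]$, the number of $h\in\{1,\dots,y\}$ with $b+h\in S_x$ has mean $\sigma(x)y$. Fix a $b$ for which this number is at most its mean, and call the surviving positions $h_1,\dots,h_k$. By (b),
\begin{equation}\label{k}
k\ll cx,
\end{equation}
and we take $c$ so small that $k\le x$. For $1\le t\le T$, the block
\begin{equation}\label{block}
b+Qt+1,\ \dots,\ b+Qt+y
\end{equation}
lies in $(Y,Y+e^{6x}]$, because $Q\le4^x$. Its members in $S_x$ are the numbers $b+Qt+h_i$. We may assume that $k\ge1$.

\subsection{The large primes}
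Let $\cP$ be the set of primes $p\in(z_0,z_J]$ such that $\nu_p\ge1$ and $I_p-I_p$ contains none of $1,\dots,y$. Let $M(t)$ be the matrix, with rows indexed by $1\le i\le k$ and columns by $p\in\cP$, whose $(i,p)$ entry is $1$ if $(b+Qt+h_i)\bmod p\in I_p$ and $0$ otherwise. If $M(t)$ has no zero row, then the block \eqref{block} misses $S_{z_J}$. In view of \eqref{zJ}, Theorem \ref{thm:general} will follow once we show that
\begin{equation}\label{goal}
\text{$M(t)$ has no zero row for some $1\le t\le T$.}
\end{equation}

We compare $M(t)$ with a random $0$--$1$ matrix $\bM$ of the same shape, whose entries are \emph{independent}. An entry of $\bM$ in column $p$ equals $1$ with probability
\[
\theta_p=\frac{\nu_p}{p-(k-1)\nu_p}=\frac{\nu_p}p+O\Big(\frac x{p^2}\Big)\ll\frac1p.
\]
Let $\cA$ be the event that no column of $\bM$ contains more than one $1$.

\begin{lem}\label{lem:model}
If $t$ is uniformly distributed modulo $\prod_{p\in\cP}p$, then $M(t)$ has the distribution of $\bM$ conditioned on $\cA$.
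\end{lem}

\begin{proof}
The residues of $b+Qt$ modulo the primes $p\in\cP$ are uniform and independent, so the columns are independent in both distributions. For $p\in\cP$ the $k$ sets $I_p-h_i$ are disjoint. Hence, in both distributions, column $p$ is either zero or one of the $k$ unit vectors. The ratio of the probability of a given unit vector to that of zero is $\nu_p/(p-k\nu_p)$ in the first and $\theta_p/(1-\theta_p)$ in the second, and these numbers are equal.
\end{proof}

By (c), only $O(y^2)$ primes of $(z_0,z_J]$ with $\nu_p\ge1$ are missing from $\cP$, and their reciprocals sum to $O(y^2/x^3)=O(1)$. Also $\sum_{p>z_0}x/p^2=O(1)$. Therefore (a) and (b) give
\begin{equation}\label{sigmaj}
\sigma_j:=\prod_{p\in\cP,\ p\le z_j}(1-\theta_p)\asymp\frac{\sigma(z_j)}{\sigma(z_0)}\asymp2^{-j}\qquad(1\le j\le J).
\end{equation}
In particular, a given row of $\bM$ is zero with probability $\sigma_J\gg1/x$.

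\subsection{Functions of the matrix}
For a real function $F$ of a $0$--$1$ matrix $M=(\xi_{i,p})$, write $\E F=\E F(\bM)$ and $\|F\|^2=\E F^2$. For each set $V$ of pairs $(i,p)$, put
\[
\chi_V(M)=\prod_{(i,p)\in V}\frac{\xi_{i,p}-\theta_p}{\sqrt{\theta_p(1-\theta_p)}},\qquad q(V)=\prod_{(i,p)\in V}p.
\]
By independence, the $\chi_V$ form an orthonormal basis; it is the usual Fourier basis of a biased cube. Writing $F=\sum_V\widehat F(V)\chi_V$, we define
\[
\langle F,G\rangle_\alpha=\sum_Vq(V)^\alpha\widehat F(V)\widehat G(V),\qquad\|F\|_\alpha^2=\langle F,F\rangle_\alpha.
\]
We say that $F$ has \emph{level $D$} if $\widehat F(V)=0$ whenever $q(V)>D$.

\section{Reduction to the construction of a weight}\label{sec:reduction}

We now derive \eqref{goal} from the following result, which concerns only the independent model.

\begin{theorem}\label{thm:weight}
If $c$ is small enough and $x$ is large, there is a function $W\not\equiv0$ such that
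\begin{itemize}
\item[(i)] $W(M)=0$ whenever $M$ has a zero row;
\item[(ii)] $\|W\one_{\cA}\|\ge\frac12\|W\|$;
\item[(iii)] $\|W\|_\alpha^2\le D^{\alpha/2}\|W\|^2$.
\end{itemize}
\end{theorem}

The link with the range $1\le t\le T$ is a crude form of the large sieve.

\begin{lem}\label{lem:transfer}
If $F$ has level $D$, then
\[
\frac12\,\E(F^2\mid\cA)\le\frac1T\sum_{t=1}^TF(M(t))^2\le\frac32\,\E(F^2\mid\cA).
\]
\end{lem}

\begin{proof}
The function $\chi_V(M(t))$ has period $q(V)$. So $F(M(t))=\sum_ra_re^{2\pi irt}$, where $r$ runs over the rationals in $[0,1)$ with denominator at most $D$. There are at most $D^2$ of these, and they are $D^{-2}$-separated modulo $1$. Summing geometric series and applying Cauchy's inequality, we get
\[
\Big|\sum_{t=1}^TF(M(t))^2-T\sum_r|a_r|^2\Big|\le D^2\Big(\sum_r|a_r|\Big)^2\le D^4\sum_r|a_r|^2\le\frac T2\sum_r|a_r|^2.
\]
By Parseval's identity, $\sum_r|a_r|^2$ is the mean of $F(M(t))^2$ over a full period. This mean equals $\E(F^2\mid\cA)$ by Lemma \ref{lem:model}.
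\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:general} from Theorem \ref{thm:weight}]
Write $W=G+R$, where $G=\sum_{q(V)\le D}\widehat W(V)\chi_V$. By (iii),
\begin{equation}\label{tail}
\|R\|^2=\sum_{q(V)>D}\widehat W(V)^2\le D^{-\alpha}\|W\|_\alpha^2\le\exp\big(-\tfrac12x^{1/4}\big)\|W\|^2.
\end{equation}
Let $M^{(i)}$ be $M$ with its $i$th row replaced by zero, and put $G_i(M)=G(M^{(i)})$. This substitution turns each $\chi_V$ into a multiple of some $\chi_{V'}$ with $V'\subseteq V$, so $G_i$ has level $D$. By (i), $G_i(M)=-R(M^{(i)})$. Since the rows of $\bM$ are independent,
\begin{equation}\label{Gi}
\|G_i\|^2=\E(R^2\mid\text{row $i$ is zero})\le\sigma_J^{-1}\|R\|^2\ll x\|R\|^2.
\end{equation}

Suppose that \eqref{goal} fails. Then for each $1\le t\le T$ there is an $i$ with $G(M(t))=G_i(M(t))$, and so
\[
G(M(t))^2\le\sum_{i=1}^kG_i(M(t))^2.
\]
Average over $t$, apply Lemma \ref{lem:transfer} to $G$ and to each $G_i$, and multiply by $\PP(\cA)$. Together with \eqref{Gi}, this gives
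\[
\|G\one_{\cA}\|^2\le3\sum_{i=1}^k\|G_i\one_{\cA}\|^2\ll x^2\|R\|^2.
\]
Hence $\|W\one_{\cA}\|\le\|G\one_{\cA}\|+\|R\|\ll x\|R\|$. By \eqref{tail} the right side is $o(\|W\|)$, contradicting (ii). So \eqref{goal} holds.
\end{proof}

\section{Computing the norms of the weight}\label{sec:norms}

It remains to prove Theorem \ref{thm:weight}. For a row $\xi=(\xi_p)_{p\in\cP}$, define
\begin{equation}\label{psi}
u_j(\xi)=\prod_{p\in\cP,\ p\le z_j}(1-\xi_p),\qquad\psi(\xi)=\frac1J\sum_{j=1}^J\big(1-u_j(\xi)\big).
\end{equation}
Thus $\psi$ is the proportion of the thresholds $z_1,\dots,z_J$ by which the position has been sieved out. It is an analogue of the logarithmic cutoff of potential theory in the plane. For a matrix $M$ with rows $M_1,\dots,M_k$, we take
\[
W(M)=\psi(M_1)\cdots\psi(M_k).
\]
When taking expectations and norms of $\psi$ and $u_j$, we regard them as functions of any one row of the matrix.

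\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
We have $\psi(0)=0$, which gives (i). Also $0\le\psi\le1$, and by \eqref{sigmaj},
\begin{equation}\label{psinorm}
\|\psi\|\ge\E\psi=1-\frac1J\sum_{j=1}^J\sigma_j=1-O(1/J)\ge\frac12.
\end{equation}
In particular $\|W\|=\|\psi\|^k>0$. For $i\ne i'$, independence of the rows gives
\[
\E\big(W^2\xi_{i,p}\xi_{i',p}\big)\le\theta_p^2\|\psi\|^{2k-4}\le16\,\theta_p^2\|W\|^2.
\]
Outside $\cA$, one of the products $\xi_{i,p}\xi_{i',p}$ equals $1$. Therefore
\[
\|W\|^2-\|W\one_{\cA}\|^2\ll k^2\|W\|^2\sum_{p>x^3}\frac1{p^2}\ll\frac{\|W\|^2}x,
\]
and (ii) follows.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Both $\chi_V$ and $q(V)$ are multiplicative over disjoint unions. So if $F,G$ depend on one set of entries and $F',G'$ on a disjoint set, then
\begin{equation}\label{mult}
\langle FF',GG'\rangle_\alpha=\langle F,G\rangle_\alpha\langle F',G'\rangle_\alpha.
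\end{equation}
The function $1-\xi_p$ has the two Fourier coefficients $1-\theta_p$ and $-\sqrt{\theta_p(1-\theta_p)}$, whence
\[
\langle1,1-\xi_p\rangle_\alpha=1-\theta_p,\qquad\|1-\xi_p\|_\alpha^2=(1-\theta_p)\big(1+\theta_p(p^\alpha-1)\big).
\]
By \eqref{zJ}, we have $\theta_p(p^\alpha-1)\ll\alpha(\log p)/p$ for $p\in\cP$. The sum of these quantities over $p\le z_j$ is $\ll\alpha\log z_j\le1$. Consequently, for $j\le l$,
\[
\langle u_j,u_l\rangle_\alpha=\sigma_l\prod_{p\in\cP,\ p\le z_j}\big(1+\theta_p(p^\alpha-1)\big)=\sigma_l+O(\alpha\sigma_l\log z_j).
\]
On the other hand $\E(u_ju_l)=\sigma_l$, and $\langle1,F\rangle_\alpha=\E F$ for every $F$. Thus the main terms cancel when we expand the two norms of $\psi$, and \eqref{sigmaj} yields
\begin{equation}\label{key}
\|\psi\|_\alpha^2-\|\psi\|^2\ll\frac\alpha{J^2}\sum_{1\le j\le l\le J}2^{-l}\cdot2^j\log x\ll\frac{\alpha\log x}J\ll\alpha.
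\end{equation}
Finally, \eqref{mult}, \eqref{key}, \eqref{psinorm} and \eqref{k} give
\[
\frac{\|W\|_\alpha^2}{\|W\|^2}=\Big(\frac{\|\psi\|_\alpha^2}{\|\psi\|^2}\Big)^k\le e^{O(\alpha k)}\le D^{O(c\alpha)}.
\]
The implied constant does not depend on $c$, so (iii) holds when $c$ is small enough.
\end{proof}

This proves Theorem \ref{thm:weight}, and with it Theorems \ref{thm:general} and \ref{thm:main}.

\medskip
\noindent\textbf{Remark.}
The whole gain comes from the factor $1/J$ in \eqref{key}. Without it we could handle only $k\ll x/\log x$ positions, which corresponds to strings of the trivial length $\asymp\log X$. Averaging over $J\asymp\log\log X$ thresholds multiplies this length by $J$.

\begin{thebibliography}{9}

\bibitem{CM}
A.~C. Cojocaru and M.~R. Murty, \emph{An introduction to sieve methods and their applications}, London Math. Soc. Student Texts 66, Cambridge University Press, 2006.

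\bibitem{FG}
K.~Ford and M.~R. Gabdullin, \emph{Long strings of consecutive composite values of polynomials}, arXiv:2310.20449.

\bibitem{FKMPT}
K.~Ford, S.~Konyagin, J.~Maynard, C.~Pomerance and T.~Tao, \emph{Long gaps in sieved sets}, J. Eur. Math. Soc. \textbf{23} (2021), 667--700; corrected version, arXiv:1802.07604v4.

\bibitem{Landau}
E.~Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.

\bibitem{OAI}
OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{R1}
A.~Radomskii, \emph{Long intervals of consecutive composite values of polynomials}, arXiv:2610.10762; extended under the title \emph{Long intervals of composite polynomial values and a basis of order two}.

\bibitem{R2}
A.~Radomskii, \emph{Additive complements to the primes and large gaps between Romanoff numbers}, arXiv:2610.14127.

\end{thebibliography}

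\end{document}
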